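\documentclass[prd,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathsf{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lie}[1]{\mathcal{L}_{#1}}
\newcommand{\flux}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\inc}{inc}
\newtheorem{result}{Result}

\begin{document}
\title{The generalized equivalence principle at all orders in the gravitational self-force problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matched asymptotic expansions have shown that a small, spherical, nonspinning body falls freely in a smooth effective vacuum metric through second order in its mass. I show that a test-body description holds at every order, for a compact body of any spin and multipole structure, black holes included. I first reduce the general solution in the buffer region to a normal form, specified by a vacuum metric, a center-of-mass worldline, and a set of multipole moments. I then prove that the remaining Einstein equations are equivalent, as formal series, to the conservation of a distributional stress-energy tensor in a locally constructed vacuum metric. The proof uses the symplectic potential on a tube around the body, and it requires no ansatz for the inner solution. A parity argument shows that self-interaction corrections to the laws of motion are at least cubic in the body's moments. From this I derive the second-order equations of motion of a body with spin and quadrupole moments, and the third-order equation of motion of a nonspinning black hole.
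\end{abstract}
\maketitle

\section{Introduction}\label{introduction}
A compact body of mass $m\sim\e$ follows a geodesic of an external vacuum metric $g$ only in the limit $\e\to0$. At first order it is deflected by its own field, according to the MiSaTaQuWa equation~\cite{MST,QW}. Detweiler and Whiting~\cite{DW} recast that equation as the geodesic equation of a perturbed metric that is smooth at the body and solves the linearized vacuum Einstein equation. The broader claim, that a gravitating body behaves as a test body in an effective vacuum metric, is known as the generalized equivalence principle. It underlies self-force models of extreme-mass-ratio inspirals~\cite{PW}.

If the body may be a black hole, the natural tool for testing this principle is the method of matched asymptotic expansions~\cite{DEath,TH}. Pound examined that method in Ref.~\cite{Pound10} and identified two weaknesses. The matching condition in common use leaves a time-dependent translation undetermined, so that an equation of motion follows only if one restricts the translation's growth. In addition, the inner solution had been chosen in a form that presupposed the principle.

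Both weaknesses have been overcome at low orders. At first order, the equation of motion follows from the field equations in the buffer region around the body~\cite{GW,PoundSC}. At second order, the principle has been established for a body whose leading spin and quadrupole moments vanish~\cite{Pound12,Pound17} (see also Refs.~\cite{Gralla12,Detweiler12}), and the field equations have been written in terms of a conserved point-particle source~\cite{UP,MPU}. The field outside the body can be constructed at any order~\cite{PoundField}, and Hintz has shown that families of exact solutions containing a small Kerr black hole exist~\cite{Hintz}. But this approach has established the test-body character of the motion only at low orders~\cite{MPU}. To my knowledge it has produced no third-order equation of motion. For a spinning body, even the second-order equations in use~\cite{MPW} are inferred from Refs.~\cite{TH,Harte12}, rather than derived from the field equations together with their effective metric~\cite{PW}.

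Other approaches reach higher orders at a price. Harte's nonperturbative theory~\cite{Harte12} is restricted to material bodies, and its effective metric does not solve the nonlinear vacuum equation. Harte, Blanco, and Flanagan~\cite{HBF} reduce the nonlinear problem to finding a suitable generating functional. They construct one for a scalar model and leave the gravitational case for later work. Effective field theory predicts by power counting that tidal structure first affects the acceleration at order $\e^4$~\cite{GH}, but it starts from a postulated point-particle action.

This paper has two goals. The first is to prove the principle at all orders. Sections~\ref{expansions} and \ref{general} give the general solution in the buffer region. Section~\ref{laws} shows that the Einstein equation there is equivalent to
\begin{equation}\label{main}
\hat\nabla_\nu\hat T^{\mu\nu}=0,
\end{equation}
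where $\hat\nabla$ belongs to a smooth vacuum metric $\hat g$ and $\hat T$ is a distribution on the worldline. Both are built by a local recursion. The second goal is to make the result explicit. In Sec.~\ref{explicit}, I show that a simpler effective metric $\tilde g$ suffices through second order for any body, and through third order for a body without leading-order spin. In particular, a nonspinning black hole moves on a geodesic of $\tilde g$ up to an acceleration of order $\e^4$.

Several of the tools are borrowed. The recursion for the metric is modeled on those of Refs.~\cite{BD,PoundField}. The use of body and tidal moments, and of dimensional analysis to limit their couplings, follows Refs.~\cite{TH,Zhang}. Parity has been exploited at first and second order in Refs.~\cite{Gralla11,MPU}. The symplectic identities are those of Refs.~\cite{LW,IW}, and Sec.~\ref{nonlinear} is a formal version of the Darboux--Weinstein argument~\cite{Weinstein}. The idea that passing to effective variables resembles a canonical transformation appears in Ref.~\cite{HBF}.

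All results concern formal asymptotic series. I set $G=c=1$. Latin indices are spatial and are contracted with $\delta_{ij}$. A multi-index $L$ stands for $i_1\cdots i_\ell$, and all moments are symmetric and trace-free.

\section{Expansions in the buffer region}\label{expansions}
\subsection{Assumptions}
Let $(t,x^i)$ be coordinates in which a representative worldline $\gamma$ lies at $x^i=0$, and write $x^i=rn^i$. I say that a field has \emph{degree} $p$ if its Cartesian components are finite sums of terms $c(t)\,r^p(\ln r)^jn^L$, with $c$ smooth and $j\ge0$. The unit of length in the logarithm is fixed throughout. A spatial derivative lowers the degree by one, while a time derivative preserves it.

I call a field \emph{smooth} if it is a Taylor series in $x^i$. By Borel's lemma, any such series is that of a $C^\infty$ field. A smooth metric is \emph{vacuum} if its Ricci tensor vanishes to all orders on $\gamma$.

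I make four assumptions.

(i) In the buffer region the metric is $\g=\eta+h$, where $\eta$ is the Minkowski metric and
\begin{equation}\label{expansion}
h=\sum_{n\ge0}\sum_{p\ge-n}\e^nh^{(n,p)},
\end{equation}
with $h^{(n,p)}$ of degree $p$.

(ii) The $\e^0$ part of $\g$ is a smooth background metric $g$, initially written in Fermi--Walker coordinates. Hence $h^{(0,0)}=0$.

(iii) $\g$ solves the vacuum Einstein equation term by term.

(iv) The leading-order mass $m_1(t)$, defined below, is nowhere zero.

The bound $p\ge-n$ is the matching condition. With $r=\e\tilde r$, the term $\e^nh^{(n,p)}$ is of \emph{inner order} $n+p$, and the bound states that the inner expansion contains no negative powers of $\e$. As usual, the body is taken to have no dynamics on the short timescale $\e$. Coefficients other than $g$ and $m_1$ may be polynomials in $\ln\e$. This changes nothing below if order symbols are read up to such factors.

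A gauge transformation is a map $\exp\Lie{\xi}$ with $\xi=\sum\e^n\xi^{(n,p)}$. Here $p\ge1-n$ for $n\ge1$, and $\xi^{(0,p)}$ is a polynomial in $x^i$ with $p\ge2$. These maps preserve the form~\eqref{expansion}. So do constant rotations and time shifts, which I call \emph{rigid motions}. I order the terms of a series first by $n$ and then by $p$.

Finally, a field $f$ of degree $p$ is \emph{even} or \emph{odd} according to the sign in
\begin{equation}\label{parity}
f(t,-x)=\pm(-1)^pf(t,x),
\end{equation}
applied to each component. Parities multiply in products and are unchanged by derivatives. Smooth fields are even, and $\partial_L(1/r)$ is odd.

\subsection{Stationary perturbations of flat spacetime}\label{stationary}
Let $G_0$ be the Einstein tensor linearized about $\eta$, with time derivatives omitted. Let $\Lie{0}\xi$ be $\Lie{\xi}\eta$, again with time derivatives omitted. The kernel of $\Lie{0}$ consists of the vectors
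\begin{equation}\label{seven}
\xi=\zeta(t)\partial_t+\left[b^i(t)+\epsilon^{ijk}\lambda_j(t)x_k\right]\partial_i .
\end{equation}
Define the \emph{modes} $H[U,V]$ by
\begin{equation}\label{modes}
H_{tt}=2U,\quad H_{ti}=\epsilon_{ijk}x^j\partial^kV,\quad H_{ij}=2U\delta_{ij},
\end{equation}
where
\begin{align}
U&=\sum_{\ell\ge0}\frac{1}{\ell!}\left[(-1)^\ell M_L\partial_L\frac1r-\E_Lx^L\right],\label{U}\\
V&=\sum_{\ell\ge1}\frac{2}{(\ell+1)!}\left[2(-1)^\ell S_L\partial_L\frac1r+\B_Lx^L\right].\label{V}
\end{align}
The coefficients are functions of $t$. I write $m$ for the monopole $M$.

Appendix~\ref{linear} establishes two facts about fields of definite degree.

(a) The kernel of $G_0$ is the direct sum of the modes and the pure-gauge fields $\Lie{0}\xi$.

(b) A symmetric tensor $X$ with $\partial^iX_{i\mu}=0$ lies in the image of $G_0$ if and only if the seven fluxes
\begin{equation}\label{fluxes}
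\oint X_{\mu i}n^ir^2d\Omega,\qquad\oint\epsilon^{jkl}x_kX_{li}n^ir^2d\Omega
\end{equation}
vanish.

Both facts also hold within the class of polynomials. Because the fluxes are independent of $r$, the first four can be nonzero only at degree $-2$, and the last three only at degree $-3$.

Now choose a linear operator $K$, acting at fixed $t$ and raising the degree by two, such that
\begin{equation}\label{K}
G_0KG_0=G_0 .
\end{equation}
I require $K$ to commute with $O(3)$, to preserve parity, and to map polynomials to polynomials. Such an operator exists. The fields of each degree form a sum of finite-dimensional representations of $O(3)\times\mathbb{Z}_2$, so every invariant subspace has an invariant complement. By (b), every polynomial in the image of $G_0$ has a polynomial preimage. We can therefore take $K$ to be an equivariant right inverse on the image, polynomial on polynomials, and zero on a complement compatible with the polynomial subspace. Every result below holds for every such $K$.

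By Eq.~\eqref{K}, the operator $\Pi\equiv1-KG_0$ is a projection onto the kernel of $G_0$.

\section{General solution in the buffer region}\label{general}
\subsection{Normal form}\label{normal}
I say that $\g$ is in \emph{normal form} if
\begin{equation}\label{normalform}
\Pi h=H[U,V],\qquad \E=\B_i=M_i=0 .
\end{equation}
The last three conditions fix the clock, the rotation of the frame, and the center of mass. The remaining coefficients are the \emph{regular data} $q$ and the \emph{body moments} $Q$:
\begin{equation}
q=(a_i,\E_L,\B_L),\qquad Q=(m,S_i,M_L,S_L),
\end{equation}
with $a_i\equiv\E_i$ and $\ell\ge2$. Each is a series in $\e$. The bound in Eq.~\eqref{expansion} makes a body moment with $\ell$ indices $O(\e^{\ell+1})$. In particular, $m=\e m_1+\cdots$.

To reach the normal form, treat the terms in order. By (a), $\Pi h^{(n,p)}$ is a mode plus some $\Lie{0}\xi$, with $\xi$ of degree $p+1$. The transformation generated by $-\e^n\xi$ removes $\Lie{0}\xi$ and changes only later terms. For $n=0$ this $\xi$ is polynomial, and $\E$ and $\B_i$ are absent by (ii).

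For $n\ge1$, the generator $\e^n\zeta\partial_t$ adds $-2\dot\zeta\,dt^2$ to $h^{(n,0)}$, so it can remove $\E$. The rotation in Eq.~\eqref{seven} adds $\epsilon_{ijk}\dot\lambda^jx^k$ to $h^{(n,1)}_{ti}$, so it can remove $\B_i$. Neither changes earlier terms.

It remains to remove $M_i$. The Einstein equation gives $G_0h^{(1,-1)}=0$, so after the first steps $h^{(1,-1)}=H[m_1/r,0]$. Suppose the normal form has been reached through order $n\ge1$, and that at order $n+1$ it has been reached through degree $-2$ except for a dipole $M_i^{(n+1)}$. Apply the translation $\e^nb^i(t)\partial_i$. At order $n+1$ the first term affected is that of degree $-2$, to which it adds $b^i\partial_ih^{(1,-1)}$. Hence
\begin{equation}\label{shift}
M_i^{(n+1)}\to M_i^{(n+1)}-m_1b_i,
\end{equation}
and by (iv) we can set the dipole to zero.

The translation also adds a smooth field at order $n$. Restoring the normal form there takes only smooth generators, each either of degree $\ge1$ or of the form $\zeta\partial_t$. These affect order $n+1$ only at degrees $\ge-1$, so the dipole stays zero. Each term is changed finitely many times, and the procedure converges as a formal series.

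\subsection{Uniqueness}\label{uniqueness}
Suppose $\exp\Lie{\xi}$ maps one normal form to another, and let $n$ be the lowest order in $\xi$. The lowest-degree term in $\xi^{(n)}$ changes $\Pi h$ by a pure-gauge field. By (a) that field must vanish, so the term has the form~\eqref{seven}. In particular, $n\ge1$ and $\xi^{(n)}$ has no terms of negative degree.

The same reasoning shows that $\xi^{(n+1)}$ has no terms of degree below $-1$. Equation~\eqref{shift} then applies and forces $b^i=0$. Next, $\E=0$ forces $\dot\zeta=0$. The degree-one term of $\xi^{(n)}$ must then be a rotation, and $\B_i=0$ forces $\dot\lambda^i=0$. After composing with a rigid motion, $\xi^{(n)}$ begins at degree two or higher, and so it vanishes. By induction on $n$, the data $(q,Q)$ are unique up to rigid motions.

\subsection{Effective metric and self-field}\label{recursion}
A vacuum metric in normal form satisfies
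\begin{equation}\label{fixedpoint}
h=H[U,V]+K\big(G_0h-G[\eta+h]\big),
\end{equation}
where $G$ is the full Einstein tensor. I now regard this as an equation for $h$ with \emph{arbitrary} data.

The expression in parentheses consists of linear terms with a time derivative and of nonlinear terms. In a nonlinear term of order $n$, either every factor has order less than $n$, or one factor has order $n$ and the others have order zero and positive degree. Hence the $(n,p)$ term on the right involves only earlier terms of $h$. It involves finitely many, because each factor has degree at least minus its order. Equation~\eqref{fixedpoint} therefore has a unique solution, which I denote by $\g[q,Q]$.

Each coefficient in $\g[q,Q]$ is a universal $O(3)$-covariant series in the data and their time derivatives. Assign length dimension $\ell+1$ to $M_L$ and $S_L$, dimension $-\ell$ to $\E_L$ and $\B_L$, and dimension $-1$ to $\partial_t$. The coefficient of a term of degree $p$ then has dimension $-p$.

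I say that a quantity has \emph{power} $d$ if it scales as $c^d$ under $Q\to cQ$. Sorting by power,
\begin{equation}\label{split}
\g[q,Q]=\tilde g+h^S,\qquad h^S=h_1+h_2+h_3+\cdots,
\end{equation}
where $\tilde g\equiv\g[q,0]$. Because $K$ preserves polynomials, $\tilde g$ is smooth. It begins as
\begin{equation}
\tilde g=\eta-2a_ix^i\,(dt^2+\delta_{jk}dx^jdx^k)+O(r^2),
\end{equation}
so $t$ is proper time and $a_i$ is the acceleration of $\gamma$ in $\tilde g$.

The modes containing $Q$ are odd, those containing $q$ are even, and every operation in Eq.~\eqref{fixedpoint} respects parity. It follows that
\begin{equation}\label{paritylaw}
h_d\text{ has parity }(-1)^d .
\end{equation}

\subsection{Remaining field equations}\label{remaining}
For arbitrary data, $\g[q,Q]$ need not be vacuum. But applying $G_0$ to Eq.~\eqref{fixedpoint} and using Eq.~\eqref{K} gives
\begin{equation}\label{projected}
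G_0K\,G[\g]=0 .
\end{equation}
Let $X$ be the first nonzero term in $G[\g]$. The Bianchi identity gives $\partial^iX_{i\mu}=0$. If the fluxes~\eqref{fluxes} vanished, then by (b) we would have $X=G_0v$ for some $v$, and so $X=G_0KX=0$. Hence \emph{the first nonzero term in $G[\g]$ carries a nonzero flux}. A polynomial carries none, so $\tilde g$ is vacuum for all $q$.

For a vector density $Y^\mu$ with compact support in $t$, define
\begin{equation}\label{fluxdef}
\flux{Y}\equiv\frac{1}{16\pi}\int dt\left[\oint Y^in_ir^2d\Omega\right]_0,
\end{equation}
where $[\cdot]_0$ is the coefficient of $r^0(\ln r)^0$. By Stokes' theorem, $\flux{\partial_\nu Z^{\mu\nu}}=0$ for antisymmetric $Z$. Only the degree $-2$ part of $Y$ contributes. If that part is even, then $Y^in_i$ changes sign under $n^i\to-n^i$. Thus
\begin{equation}\label{evenzero}
\flux{Y}=0\quad\text{for even }Y .
\end{equation}

For a smooth vector field $\xi$ with compact support in $t$, let
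\begin{equation}\label{Phi}
\Phi(\xi)\equiv\flux{2\sqrt{-\g}\,G^\mu{}_\nu[\g]\,\xi^\nu}.
\end{equation}
Suppose $X$ occurs at order $\e^n$. If it has degree $-2$, the $\e^n$ term of $\Phi$ for the translations in Eq.~\eqref{seven} measures its first four fluxes. If it has degree $-3$, the rotations measure the other three. Therefore, for any $k$,
\begin{equation}\label{criterion}
G[\g]=O(\e^k)\iff\Phi(\xi)=O(\e^k)\text{ for all $\xi$ in \eqref{seven}}.
\end{equation}
The same argument applies to the parts of power one, $\delta G[h_1]$ and $\Phi_1$. Indeed, $\delta G[h_1]$ satisfies Eq.~\eqref{projected} and is divergence-free in $\tilde g$.

We can summarize as follows.

\begin{result}\label{R1}
Under assumptions (i)--(iv), the metric is gauge equivalent to $\g[q,Q]=\tilde g+h^S$, with data that are unique up to rigid motions. For any data, $\tilde g$ is a smooth vacuum metric, and $\Phi$ contains only odd powers of $Q$. The metric $\g[q,Q]$ is vacuum if and only if $\Phi=0$, and it suffices to test the vectors~\eqref{seven}.
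\end{result}

\section{Laws of motion to all orders}\label{laws}
The equation $\Phi=0$ contains the laws of motion. I now show that it is a conservation law. The data are arbitrary throughout this section.

\subsection{Symplectic potential on a worldtube}
It is convenient to free the clock and the frame. Given $N(t)>0$ and $\omega_i(t)$, pull $\g[q,Q]$ back by the map $(t,x)\mapsto(\tau(t),R(t)x)$, where $\dot\tau=N$ and $R^{-1}\dot Rx=\omega\times x$. Refer the data to the new time and frame. Because Eq.~\eqref{fixedpoint} is invariant under rigid motions, the result depends only locally on $N$ and $\omega$: time derivatives of the data are replaced by $N^{-1}(\partial_t+\omega\times)$. In this section, $q$ includes $N$ and $\omega$. At lowest degree and up to a pure-gauge field, small changes in them add the modes with $\E=\delta N$ and $\B_i=-\delta\omega_i$.

The data transform affinely under reparametrizations of $t$ and time-dependent rotations. I call an object \emph{covariant} if transforming the data has the same effect as transforming the object. Any local, $O(3)$-covariant rule without explicit time dependence, stated at $N=1$ and $\omega=0$, defines a covariant object. I will state all rules there.

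A \emph{local} quantity is a formal sum of monomials of fixed dimension and non-negative power in the data, their time derivatives, and $1/m$. A monomial of power $d$ is a product of $m^d$, regular data, and ratios such as $S_i/m$ or $\dot m/m$. Its order in $\e$ is $d$ plus the number of indices on its body moments. Its dimension is that order minus the numbers of time derivatives and of indices on regular data. So the order is at least the power and at least the dimension, and a local quantity has finitely many monomials of each order.

A \emph{variation} is an operator
\begin{equation}
\delta=\delta_0+\Lie{\xi},
\end{equation}
where $\delta_0$ is a change in the data and $\xi$ is a smooth vector field, both with compact support in $t$. The second term allows the worldline to move. Let
\begin{equation}\label{theta}
\theta^\mu(\g;k)=\sqrt{-\g}\left(\nabla_\nu k^{\mu\nu}-\nabla^\mu k^\nu{}_\nu\right)
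\end{equation}
be the symplectic potential of the Einstein--Hilbert action, and define
\begin{equation}\label{Theta}
\Theta(\delta)\equiv\flux{\theta(\g;\delta_0\g)}+\Phi(\xi).
\end{equation}

The vectors~\eqref{seven} with $b^i=0$ act on covariant objects as changes in the data, so they can be placed in either part of $\delta$. The value of $\Theta$ is the same in both cases. This follows from Eq.~\eqref{id1} of Appendix~\ref{identities}, since $\xi^in_i=0$ for these vectors. We may therefore assume
\begin{equation}\label{slice}
\xi^t=0,\qquad\partial_{[i}\xi_{j]}=0\qquad\text{on }\gamma,
\end{equation}
and we still have, for every smooth $\xi$,
\begin{equation}\label{ThetaPhi}
\Theta(\Lie{\xi})=\Phi(\xi).
\end{equation}

By Eqs.~\eqref{paritylaw} and \eqref{evenzero}, $\Theta=\Theta_1+\Theta_3+\cdots$ contains only odd powers. Below, $W$ denotes the time integral of a covariant local density. Only its variation $\delta W\equiv\delta_0W$ is used, and covariance makes this vanish when $\delta=\Lie{\xi}$.

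\subsection{Terms linear in the moments}\label{linearterms}
Let $D_k$ denote the derivative with respect to the first argument of $\theta$ in the direction $k$, evaluated at $\tilde g$. The symplectic current is
\begin{equation}
w(h,k)=D_h\theta(\cdot\,;k)-D_k\theta(\cdot\,;h).
\end{equation}
I define $T^{\mu\nu}$ by its action on smooth symmetric tensors $k$:
\begin{equation}\label{Tdef}
\tfrac12\pair{T}{k}\equiv\flux{w(h_1,k)} .
\end{equation}
At each order in $\e$, the right side involves finitely many Taylor coefficients of $k$. Hence $T$ is a covariant distribution on $\gamma$, linear in $Q$. Its coefficient of $\partial_L\delta^3(x)$ has dimension $\ell+1$ and so is $O(\e^{\ell+1})$.

The part of $\theta(\g;\delta_0\g)$ of power one is
\begin{align}
&D_{h_1}\theta(\cdot\,;\delta_0\tilde g)+\theta(\tilde g;\delta_0h_1)\nonumber\\
&\qquad=w(h_1,\delta_0\tilde g)+\delta_0\theta(\tilde g;h_1).
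\end{align}
Equation~\eqref{id2} gives
\begin{equation}\label{Phi1}
\Phi_1(\xi)=\tfrac12\pair{T}{\Lie{\xi}\tilde g}.
\end{equation}
Adding the two contributions, we obtain
\begin{equation}\label{Theta1}
\Theta_1=\tfrac12\pair{T}{\delta\tilde g}+\delta W_1,\qquad W_1=\flux{\theta(\tilde g;h_1)} .
\end{equation}

I will need the terms in $\pair{T}{k}$ that contain no time derivatives and no background data $q$. They can be found by taking $\tilde g=\eta$ and constant $Q$, so that $h_1=H[U,V]$. As a distribution, this field has $G_0h_1=8\pi T_0$, where
\begin{equation}
T_0^{tt}=-\frac{\Delta U}{4\pi},\quad T_0^{ti}=\frac{\epsilon^{ijk}x_j\partial_k\Delta V}{16\pi},\quad T_0^{ij}=0 .
\end{equation}
For stationary $k$ with $G_0k=0$, Eq.~\eqref{id3} and the divergence theorem give $\pair{T}{k}=\pair{T_0}{k}$. If $k$ is a smooth mode with coefficients $\E'_L$ and $\B'_L$, then $\Delta(1/r)=-4\pi\delta^3$ gives
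\begin{equation}\label{pairing}
\tfrac12\pair{T_0}{k}=-\!\int\! dt\sum_\ell\left[\frac{M_L\E'_L}{\ell!}+\frac{2\ell\, S_L\B'_L}{(\ell+1)!}\right].
\end{equation}
Each body moment is thus paired with exactly one regular mode.

\subsection{Nonlinear terms}\label{nonlinear}
I next show that $\Theta_3,\Theta_5,\ldots$ can be absorbed into redefinitions of the metric, the distribution, and $W$ in Eq.~\eqref{Theta1}. There are three steps.

\subsubsection{Decomposition of a variation}
Let $b^i=\xi^i|_\gamma$, and let $\delta q_p$ and $\xi_p$ be the changes in the regular data with $p$ indices and the part of $\xi$ of degree $p$. (Here $\delta q_0=\delta N$.) The degree-$p$ part of $\delta\tilde g$ is the sum of three pieces: the mode belonging to $\delta q_p$, the field $\Lie{0}\xi_{p+1}$, and local terms involving $\delta q_{p'}$ with $p'<p$ and $\xi_{p'}$ with $p'\le p$.

By (a) and Eq.~\eqref{slice}, the first two pieces define an injective map on $(\delta q_p,\xi_{p+1})$. This is a map between finite-dimensional representations, so it has an equivariant left inverse. Solving in order of increasing $p$, we express $\delta q$ and $\xi$ as local linear functions of $b^i$ and the Taylor coefficients of $\delta\tilde g$.

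Let $\alpha$ be any covariant local functional that is linear in the variation and has the dimension of $\Theta$. After this substitution and integration by parts in $t$,
\begin{equation}\label{decomposition}
\alpha=\tfrac12\pair{A}{\delta\tilde g}+\int dt\left(f_ib^i+\textstyle\sum\beta\cdot\delta Q\right).
\end{equation}
Here $A$ is a covariant distribution on $\gamma$, and there is one coefficient $\beta$ for each body moment.

\subsubsection{Removal of $f$ and $\beta$}
Let $\kappa$ be a local change in the regular data, and let $k$ be the resulting linear change in $\tilde g$. I claim that if $\alpha$ has power $d\ge3$, there is a $\kappa$ of power $d-1$ such that
\begin{equation}\label{solvable}
\alpha+\tfrac12\pair{\delta T}{k}=\tfrac12\pair{A}{\delta\tilde g}
\end{equation}
for some covariant distribution $A$ of power $d$. To prove this, I show that $\kappa$ can be chosen to give $\frac12\pair{\delta T}{k}$ any prescribed $f$ and $\beta$. Write $\kappa_\ell$ for the components of $\kappa$ with $\ell$ indices, which have dimension $-\ell$.

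First consider $\beta$, which is found by varying $Q$ alone. The coefficient of a moment with $\ell$ indices has dimension $-\ell$. It is linear in $\kappa$, with coefficients built from $q$ and $\partial_t$, all of which have negative dimension. Hence it has the form
\begin{equation}\label{triangular}
\beta_\ell=C_\ell\kappa_\ell+\sum_{\ell'<\ell}P_{\ell\ell'}\kappa_{\ell'},
\end{equation}
where $P_{\ell\ell'}$ are differential operators and $C_\ell$ are numerical matrices. Equation~\eqref{pairing} gives $C_\ell$. It pairs $m$ with $\kappa_N$, $S_i$ with $\kappa_\omega$, and for $\ell\ge2$, $M_L$ and $S_L$ with $\kappa_{\E_L}$ and $\kappa_{\B_L}$. All of these coefficients are nonzero. Only the change $\kappa_a$ in the acceleration is left unpaired.

Now consider $f$, which has dimension zero and is linear in $Q$. By the same counting, its terms containing $m$ involve only $\kappa_0$ and $\kappa_1$, and the coefficient of $m\kappa_1$ is numerical. That coefficient can be found in flat space with constant $b^i$. There $\frac12\pair{\Lie{b}T_0}{k}=-\frac12\pair{T_0}{b^i\partial_ik}$, whose mass term is $\int m\,b\cdot\kappa_a\,dt$. Thus
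\begin{equation}\label{feq}
f/m=\kappa_a+P\kappa_0+\mathcal{R}\kappa,
\end{equation}
where $P$ is a local operator of power zero. Every term in $\mathcal{R}$ contains a moment with $\ell\ge1$ indices divided by $m$, and it acts only on $\kappa_{\ell'}$ with $\ell'\le\ell+1$.

Without $\mathcal{R}$, Eqs.~\eqref{triangular} and \eqref{feq} form a triangular system, which is solved algebraically in order of increasing $\ell$. Since $\mathcal{R}$ raises the order in $\e$, the full system is solved by iteration. The prescribed $\beta$ and $f/m$ have power $d-1$, and so does the solution. This proves Eq.~\eqref{solvable}.

\subsubsection{Induction on the power}
Suppose that
\begin{equation}\label{induction}
\Theta=\tfrac12\pair{\hat T}{\delta\hat g}+\delta\hat W+\alpha,\qquad\hat g=\g[\hat q,0],
\end{equation}
with all terms local and covariant. Suppose also that $\hat q-q$ has even powers $\ge2$, that $\hat T-T$ has odd powers $\ge3$, and that $\alpha$ has odd powers $\ge d$. By Eq.~\eqref{Theta1}, this holds for $d=3$ with $\hat q=q$ and $\hat T=T$.

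Apply Eq.~\eqref{solvable} to the power-$d$ part $\alpha_d$, and make the replacements
\begin{equation}
\hat q\to\hat q+\kappa,\quad\hat T\to\hat T+A,\quad\hat W\to\hat W-\tfrac12\pair{T}{k}.
\end{equation}
We have $\delta\pair{T}{k}=\pair{\delta T}{k}+\pair{T}{\delta k}$, because the two Lie derivatives cancel. Up to terms of power $d+2$ and higher, the first two terms of Eq.~\eqref{induction} therefore change by
\begin{equation}
\tfrac12\pair{A}{\delta\tilde g}+\tfrac12\pair{T}{\delta k}-\tfrac12\delta\pair{T}{k}=\alpha_d .
\end{equation}
So Eq.~\eqref{induction} holds with $d$ replaced by $d+2$. The corrections at step $d$ are $O(\e^{d-1})$ or smaller, and the process converges as a formal series. In the limit,
\begin{equation}\label{darboux}
\Theta=\tfrac12\pair{\hat T}{\delta\hat g}+\delta\hat W .
\end{equation}

\subsection{Conservation law}
Now evaluate Eq.~\eqref{darboux} on $\delta=\Lie{\xi}$. The last term vanishes, and Eq.~\eqref{ThetaPhi} gives
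\begin{equation}\label{identity}
\Phi(\xi)=\pair{\hat T^{\mu\nu}}{\hat\nabla_\mu\xi_\nu}
\end{equation}
for all data and all smooth $\xi$, with the index lowered by $\hat g$. The metric $\hat g=\g[\hat q,0]$ is vacuum by Result~\ref{R1}. Since $\hat q=q+O(\e^2)$, the relation between $\hat q$ and $q$ can be inverted by iteration at fixed $Q$. Together with Result~\ref{R1}, this proves the following.

\begin{result}\label{R2}
There are a smooth vacuum metric $\hat g$ and a symmetric distribution $\hat T$ supported on $\gamma$, both local and covariant in the data, such that $\g[q,Q]$ solves the vacuum Einstein equation at all orders if and only if $\hat\nabla_\nu\hat T^{\mu\nu}=0$. The coefficient of $\partial_L\delta^3$ in $\hat T$ is $O(\e^{\ell+1})$. The differences $\hat g-\tilde g$ and $\hat T-T$ are at least quadratic and cubic in $Q$, respectively. The physical metric in the buffer region is determined locally, up to gauge, by $\hat g$, $\gamma$, and $Q$.
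\end{result}

A conserved distribution on a worldline is Mathisson's definition of a test body, and it obeys the Mathisson--Papapetrou--Dixon equations~\cite{Mathisson,Dixon}. Result~\ref{R2} is therefore the generalized equivalence principle at all orders.

\section{Equations of motion through third order}\label{explicit}
At low orders the redefinitions of Sec.~\ref{nonlinear} are unnecessary. I now return to $N=1$ and $\omega=0$ and work with $\tilde g$ and $T$. For the vectors~\eqref{seven}, write
\begin{equation}
\Phi(\xi)=\int dt\left(\zeta\,\mathcal{P}+b^i\mathcal{F}_i+\lambda^i\mathcal{N}_i\right).
\end{equation}
The scalar $\mathcal{P}$ and the polar vector $\mathcal{F}_i$ have dimension zero, and the axial vector $\mathcal{N}_i$ has dimension one. They contain only odd powers of $Q$ and no inverse powers of $m$. The Einstein equation sets all three to zero.

\subsection{Arbitrary bodies}
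By dimensional counting and Sec.~\ref{linearterms}, the part of $T$ proportional to $m$ is the stress-energy of a point mass. Equations~\eqref{Phi1} and \eqref{pairing} then give
\begin{align}
\mathcal{P}&=\dot m+O(\e^3),\label{P}\\
\mathcal{F}_i&=-ma_i+(\text{terms linear in }S_j)+O(\e^3),\label{F}\\
\mathcal{N}_i&=-\dot S_i+O(\e^3).\label{Ntorque}
\end{align}
No other terms linear in the spin appear, because the data admit no other scalars or axial vectors of the required dimension. Hence $\dot m=O(\e^3)$ and $a_i=O(\e)$.

Now consider the nonlinear terms. There are no quadratic ones. The only cubic ones of order $\e^3$ have three factors of $m$, and the remaining factors have total dimension $-3$ or $-2$. \emph{Each such term contains $a_i$ or a derivative of $m$.} Otherwise the remaining factors would be tidal moments and their derivatives. A product of two has dimension $-4$ or lower, and a single trace-free tensor with $\ell\ge2$ indices cannot form a scalar or a vector.

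On a solution, then, all nonlinear terms are $O(\e^4)$. So $\Phi_1=O(\e^4)$ for the vectors~\eqref{seven}. The linear version of Eq.~\eqref{criterion} gives $\delta G[h_1]=O(\e^4)$, and Eq.~\eqref{Phi1} gives
\begin{equation}\label{second}
\tilde\nabla_\nu T^{\mu\nu}=O(\e^4).
\end{equation}

To this accuracy, $T$ contains at most two derivatives of the delta function. Conservation of such a distribution allows its coefficients to be reduced, by linear operations, to a momentum $p^\mu$, a spin $S^{\mu\nu}$, and a quadrupole $J^{\mu\nu\rho\sigma}$ that obey Dixon's quadrupole equations~\cite{Dixon,SP}. Therefore
\begin{align}
\frac{\tilde Dp^\mu}{dt}&=-\tfrac12\tilde R^\mu{}_{\nu\rho\sigma}\tilde u^\nu S^{\rho\sigma}\nonumber\\
&\quad-\tfrac16J^{\alpha\beta\rho\sigma}\tilde\nabla^\mu\tilde R_{\alpha\beta\rho\sigma}+O(\e^4),\label{MPD1}\\
\frac{\tilde DS^{\mu\nu}}{dt}&=2p^{[\mu}\tilde u^{\nu]}+\tfrac43\tilde R^{[\mu}{}_{\alpha\beta\rho}J^{\nu]\alpha\beta\rho}+O(\e^4),\label{MPD2}
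\end{align}
where $\tilde u^\mu$ is the four-velocity in $\tilde g$. The quantity $S^{\mu\nu}\tilde u_\nu$ is a polar vector of dimension two, linear in $Q$. With $M_i=0$, the largest such vectors are $M_{ij}a^j$ and octupole terms. Hence
\begin{equation}\label{SSC}
S^{\mu\nu}\tilde u_\nu=O(\e^4).
\end{equation}
Given the quadrupole, these equations determine the acceleration through order $\e^2$. They include the coupling of the spin to the body's own regular field.

\subsection{Nonspinning bodies}
Suppose next that $S_i=O(\e^3)$. Equation~\eqref{F} gives $a_i=O(\e^2)$, so the terms with three factors of $m$ are $O(\e^5)$. Every other cubic term contains the spin or a higher moment and is also $O(\e^5)$, as are all terms of power five or more. The preceding argument now gives
\begin{equation}\label{third}
\tilde\nabla_\nu T^{\mu\nu}=O(\e^5).
\end{equation}
If every moment other than $m$ is $O(\e^5)$, this reduces to
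\begin{equation}\label{geodesic}
a_i=O(\e^4),\qquad\dot m=O(\e^5).
\end{equation}

That condition holds for a body whose inner expansion is spherically symmetric through first order and which initially has no spin through order $\e^4$. To see this, note that a step in Sec.~\ref{normal} that removes a term of inner order $j$ changes only terms of inner order $\ge j$. The exception is the rotation, which also acts at inner order $j-1$, but there it only rotates the spherical leading term. The remaining steps at inner orders zero and one can be chosen to preserve spherical symmetry. So the normal form is spherical at those orders, and all moments with $\ell\ge1$ are $O(\e^{\ell+3})$. This is $O(\e^5)$ except for the spin. For the spin, the estimates above give $\dot S_i=O(\e^5)$, so its $\e^4$ term keeps its initial value.

For a Schwarzschild black hole, the first-order inner perturbation consists, up to gauge, of shifts in the mass and spin~\cite{Pound10,Pound17}. The hypothesis then says only that the hole does not rotate.

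To write Eq.~\eqref{geodesic} in terms of the background, set $h^R\equiv\tilde g-g=\sum_{n\ge1}\e^nh^{R(n)}$. Let $\tau$, $u^\mu$, and $\nabla$ refer to $g$. The difference between the two connections is $\frac12\tilde g^{\nu\rho}(2\nabla_{(\alpha}h^R_{\beta)\rho}-\nabla_\rho h^R_{\alpha\beta})$. Projecting the geodesic equation orthogonally to $u^\mu$ and expanding $\tilde g^{\nu\rho}$ gives
\begin{align}\label{EOM}
\frac{Du^\mu}{d\tau}&=-\tfrac12(g^{\mu\nu}+u^\mu u^\nu)\left(\delta_\nu^\rho-h^R_\nu{}^\rho+h^R_\nu{}^\sigma h^R_\sigma{}^\rho\right)\nonumber\\
&\quad\times\left(2\nabla_\beta h^R_{\rho\alpha}-\nabla_\rho h^R_{\alpha\beta}\right)u^\alpha u^\beta+O(\e^4).
\end{align}
This keeps its form under any smooth gauge transformation applied to $\tilde g$, $h^S$, and $\gamma$ together. We can now conclude the following.

\begin{result}\label{R3}
Under assumptions (i)--(iv), an arbitrary body obeys Eqs.~\eqref{MPD1}--\eqref{SSC} in $\tilde g$. If its spin is $O(\e^3)$, it obeys the test-body equation~\eqref{third}, whatever its quadrupole and octupole moments. If its inner expansion is spherical through first order and it initially has no spin through order $\e^4$, it obeys the third-order equation of motion~\eqref{EOM}.
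\end{result}

\subsection{Interpretation and commentary}\label{commentary}
At first order, the Detweiler--Whiting singular field is odd~\cite{MPU} and the regular field is smooth. The same is true of $h^S$ and $h^R$ here. Comparing even parts and using (a) for polynomials shows that the two regular fields differ by a smooth gauge transformation. Equation~\eqref{EOM} therefore reduces to the MiSaTaQuWa equation. At second order it has the form found in Refs.~\cite{Pound12,Pound17}, although I have not compared the two definitions of $h^{R(2)}$ term by term. Its error cannot be reduced in general, since an induced quadrupole of order $\e^5$ produces an acceleration of order $\e^4$.

The translation left undetermined in Ref.~\cite{Pound10} is the function $b^i$. As observed at low orders in Ref.~\cite{Pound17}, it creates a mass dipole at the next order. Section~\ref{uniqueness} shows that $M_i=0$ excludes it at every order, with no condition on its growth. The inner solution is needed only to supply the moments with $\ell\ge2$.

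One might object that any force can be hidden in a suitable metric. This does not apply to Result~\ref{R3}. The metric $\tilde g$ is fixed by Eq.~\eqref{fixedpoint} before any equation of motion is considered, and its third-order part requires the physical metric only through third order. In Result~\ref{R2}, the component $\kappa_a$ does absorb a residual force in this way, which is why $1/m$ appears. But a shift in the acceleration accounts for only three of the seven laws. The mass and spin equations take test-body form, in the same vacuum metric, because of Eq.~\eqref{darboux}. That equation states that $\hat T$ and $\hat g$ are canonically conjugate. It is the self-gravitating counterpart of the conjugacy between multipoles and curvature for test bodies~\cite{SL}.

The pair $(\hat g,\hat T)$ is not unique. It depends on $K$, on the left inverses chosen in Sec.~\ref{nonlinear}, and on the unit of length in $\ln r$. A body's response coefficients must be computed with the same choices, a dependence already familiar for tidal deformabilities~\cite{Gralla18}.

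\section{Conclusion}\label{conclusion}
I have shown that, within matched asymptotic expansions, a compact body moves at every order as a test body in a locally constructed vacuum metric. The derivation uses only the field outside the body, so it applies equally to stars and black holes. Self-interaction corrections to the laws of motion begin at cubic power in the moments. This yields the second-order equations of motion for an arbitrary body and the third-order equation for a nonspinning one, without solving the third- or fourth-order field equations explicitly.

The results are identities between formal series, local in time. They assume the expansion~\eqref{expansion} and give no error bounds over an inspiral. I have also not computed the third-order self-field, which a numerical implementation of Eq.~\eqref{EOM} would need as a puncture. Equation~\eqref{fixedpoint} reduces each of its coefficients to a finite algebraic calculation.

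\appendix
\section{Stationary linearized Einstein equation}\label{linear}
All fields in this appendix have definite degree and are defined for $r>0$. I use two preliminary facts, with $s=\ln r$.

First, the Laplacian $\Delta$ maps fields of degree $p+2$ onto fields of degree $p$. For each spherical harmonic, it acts on the polynomial in $s$ as a nonzero differential operator with constant coefficients, and such an operator is surjective. Its kernel is spanned by the harmonics in Eq.~\eqref{U}. It also maps polynomials in $x^i$ onto polynomials.

Second, a curl-free vector is a gradient, and a divergence-free vector with zero flux is a curl, with a potential one degree higher. To see this, write the corresponding closed form as $\varphi=e^{cs}\times(\text{polynomial in }s)$. If $c\ne0$, then $\Lie{\partial_s}$ is invertible on such forms, and $\varphi=d(i_{\partial_s}\Lie{\partial_s}^{-1}\varphi)$. This potential is polynomial in $x^i$ when $\varphi$ is. If $c=0$, subtracting $d\int_0^si_{\partial_s}\varphi\,ds$ leaves a closed form on the sphere. That form is exact if it is a one-form, or a two-form with zero integral.

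Now write a symmetric tensor $v$ as $v_{tt}=2U$, $v_{ti}=A_i$, and $v_{ij}=2U\delta_{ij}+c_{ij}$. Define $(\inc c)_{ij}=\epsilon_{ikl}\epsilon_{jmn}\partial_k\partial_mc_{ln}$. Then
\begin{align}
(G_0v)_{ij}&=\tfrac12(\inc c)_{ij},\\
(G_0v)_{ti}&=\tfrac12(\curl\curl A)_i,\\
(G_0v)_{tt}&=-2\Delta U-\tfrac12(\inc c)_{kk}.
\end{align}

To prove (a), let $G_0v=0$ with $v$ of degree $p$. From $\inc c=0$ we get $\epsilon_{jmn}\partial_mc_{ln}=\partial_l\phi_j$, with $\partial_j\phi_j=0$. Then $c_{ln}-\epsilon_{lnk}\phi_k$ is curl-free on $n$. It equals $2\partial_n\xi_l$ for some $\xi$, and symmetrizing gives $c_{ln}=2\partial_{(l}\xi_{n)}$.

Next, $U$ is harmonic, and $\curl A=\nabla\psi$ with $\psi$ harmonic of degree $p$. If $p=-1$ then $\psi=0$, because a curl has no flux. Otherwise we use $\curl(x\times\nabla\psi)=-(p+1)\nabla\psi$. In either case $A$ is $x\times\nabla V$ plus a gradient, with $V$ harmonic. The sum in (a) is direct because $\Lie{0}\xi$ contributes to neither $v_{tt}$ nor $\curl A$, and these two quantities determine the mode.

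To prove (b), first note that $\curl\curl A$ and $\inc c$ have no fluxes, by Stokes' theorem. Conversely, suppose the fluxes of $X$ vanish. Then $X_{ti}$ is the curl of some vector. By adding a gradient, including a multiple of $\nabla(1/r)$ if necessary, we can make that vector divergence-free with zero flux. It is then itself a curl, which determines $A$.

For the spatial components I use the classical construction of Beltrami stress functions~\cite{Gurtin}. Write $X_{ij}=\epsilon_{jkl}\partial_kC_{il}$. The symmetry of $X$ implies that $Z_{im}\equiv C_{im}-\delta_{im}C_{kk}$ is divergence-free on $i$. An integration by parts shows that its flux is the second integral in Eq.~\eqref{fluxes}. Hence $Z_{im}=\epsilon_{ikl}\partial_kF_{lm}$ for some $F$. Substituting $C_{im}=Z_{im}-\frac12\delta_{im}Z_{kk}$ and symmetrizing gives $X_{ij}=(\inc F^{\rm sym})_{ij}$, which determines $c$. Finally, the $tt$ equation is a Poisson equation for $U$. Every step preserves polynomials.

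\section{Identities for the symplectic current}\label{identities}
The following identities are standard~\cite{LW,IW}. I derive them to fix signs and to show that they hold without field equations for the perturbations. The symbol $\doteq$ means equality up to the divergence of an antisymmetric density.

Commuting derivatives in Eq.~\eqref{theta} gives, for any metric,
\begin{align}\label{id1}
\theta^\mu(\g;\Lie{\xi}\g)&=\sqrt{-\g}\left[2R^\mu{}_\nu\xi^\nu+2\nabla_\nu\nabla^{[\nu}\xi^{\mu]}\right]\nonumber\\
&\doteq2\sqrt{-\g}\,R^\mu{}_\nu\xi^\nu .
\end{align}
Linearizing this about the vacuum metric $\tilde g$ in the direction $h$, we find
\begin{equation}
D_h\theta^\mu(\cdot\,;k)+\theta^\mu(\tilde g;\Lie{\xi}h)\doteq2\sqrt{-\tilde g}\,\delta R^\mu{}_\nu[h]\xi^\nu,
\end{equation}
where $k=\Lie{\xi}\tilde g$. On the other hand, $\theta^\mu(\tilde g;h)$ is a vector density with divergence $\sqrt{-\tilde g}\,\delta R[h]$. Its Lie derivative is therefore
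\begin{equation}
D_k\theta^\mu(\cdot\,;h)+\theta^\mu(\tilde g;\Lie{\xi}h)\doteq\sqrt{-\tilde g}\,\delta R[h]\,\xi^\mu .
\end{equation}
Subtracting the two equations gives
\begin{equation}\label{id2}
w^\mu(h,\Lie{\xi}\tilde g)\doteq2\sqrt{-\tilde g}\,\delta G^\mu{}_\nu[h]\,\xi^\nu .
\end{equation}

Finally, the variation of $\sqrt{-\g}R$ in the direction $k$ is $-\sqrt{-\g}\,G^{\mu\nu}k_{\mu\nu}+\partial_\mu\theta^\mu(\g;k)$. Varying again at $\tilde g$ and antisymmetrizing gives
\begin{equation}\label{id3}
\partial_\mu w^\mu(h,k)=\sqrt{-\tilde g}\left(k_{\mu\nu}\delta G^{\mu\nu}[h]-h_{\mu\nu}\delta G^{\mu\nu}[k]\right).
\end{equation}
This remains valid when $h$ is a distribution and $k$ is smooth.

\end{document}
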